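\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal time-space tradeoffs for succinct union-find}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider maintaining a partition of $\{1,\ldots,n\}$ under unions and finds when the elements must keep the labels given by the user, as they must in incremental graph connectivity. The classical structures hold on to $n\lg n$ bits, however little information the partition contains. Let $\OPT$ be the logarithm of the number of partitions with the same class sizes as the current one. We determine the time needed to stay within $\OPT+rn$ bits, where $r$ is at least a suitable constant.
\begin{itemize}
\item
The optimal amortized time is $\Theta(\alpha(n)+(\lg n)/r)$. In particular, with $O(n)$ redundant bits, union-find takes logarithmic rather than inverse Ackermann time. The upper bound comes from a deterministic structure that uses $(1+\epsilon)\OPT+O(n)$ bits and $O(\alpha(n)+1/\epsilon)$ amortized time.
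\item
The optimal worst case time is $n/2^r$ up to polylogarithmic factors, for $r\le\lg n-2\lg\lg n$. Hence polylogarithmic worst case time requires $(1-o(1))\lg n$ redundant bits per element.
\end{itemize}
The lower bounds hold in the cell probe model, count only writes, and allow queries unlimited time. The amortized bound holds even if the size of the memory never changes. Its proof uses graphs of large girth to build two ways of merging classes such that no succinct encoding can be prepared for both.
\end{abstract}

\section{Introduction and Motivation}
A union-find structure maintains a partition of $\{1,\ldots,n\}$, starting from singletons. The operation $\mathit{union}(x,y)$ merges the classes of $x$ and $y$, and $\mathit{find}(x)$ returns a representative element, the \emph{root}, of the class of $x$. Two finds answer an equivalence query. If each union is read as the insertion of an edge, this is the problem of maintaining the connected components of a growing graph.

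Lewenstein, Munro and Raman~\cite{LMR} showed that a partition can be stored in $\Theta(\sqrt n)$ bits\footnote{Logarithms, written $\lg$, are to base $2$. Throughout, $n$ is sufficiently large.} if the structure may choose the labels of the elements. The query time in this space was later made constant~\cite{ELMRC}. They also supported unions in $O(\sqrt n\lg n)$ bits, as fast as the classical structures do. This requires relabeling the elements again and again, and they observe that it therefore gives no direct way to answer connectivity queries about the user's own vertices. We ask how small and how fast a structure can be when the labels are fixed.

Without a space constraint, the time for union-find is well understood. The amortized time is $\Theta(\alpha(n))$, where $\alpha$ is the inverse Ackermann function~\cite{Tarjan,FS}, and the worst case time is $\Theta(\lg n/\lg\lg n)$~\cite{Blum,FS,ABR}. These structures keep a pointer for every element. So do the variants with deletions, whose space is linear in the number of remaining elements~\cite{ATGRZ,LH}. But a partition with $k$ classes contains at most $n\lg k$ bits of information, and a static one can be compressed to nearly its entropy with constant time access~\cite{BCGNN}. We know of no earlier union-find structure whose space follows the information content of the partition, and of no lower bound for such structures. (The bounded space model of~\cite{AHKNV} is different: there the algorithm can read the graph again.)

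In Section~\ref{static} we define the information content $\OPT$ of a partition, and give a static representation that is quick to rebuild. In Section~\ref{unions} we use it to support unions in $(1+\epsilon)\OPT+O(n)$ bits and $O(\alpha(n)+1/\epsilon)$ amortized time. We also give a structure with $\OPT+(r+O(1))n$ bits and $O(n\lg^2n/2^r)$ worst case time.

Our main result, in Section~\ref{lower}, is that the amortized tradeoff is optimal: \emph{with $r$ redundant bits per element, unions take $\Omega((\lg n)/r)$ amortized time}. So with $O(n)$ redundant bits, inserting edges is already subject to the $\Omega(\lg n)$ bound known for fully dynamic connectivity~\cite{PD}. The closest earlier result is the tight tradeoff for dynamic dictionaries~\cite{BFKKL,LLYZ}, where a constant number of redundant bits per key costs only $\Theta(\lg^*n)$ time. Our argument is of a different kind. It rests on the phenomenon, due to G\'acs and K\"orner~\cite{GK}, that two strongly correlated strings may have almost no information in common that can be written down. The same section shows that the worst case tradeoff is optimal up to polylogarithmic factors.

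The upper bounds are for the word RAM with words of $w=\Theta(\lg n)$ bits, $w\ge\lg n$. A structure uses $s$ bits if it occupies the first $\lceil s/w\rceil$ words of memory. The lower bounds are for the cell probe model with the same word size.

\section{Succinct Representation with Fixed Labels}
\label{static}
We begin with the amount of information to be stored. If the partition $P$ has $n_s$ classes of size $s$, let
\[
\OPT(P)=\lg\frac{n!}{\prod_s (s!)^{n_s}\,n_s!},
\]
the logarithm of the number of partitions with these class sizes. Any representation needs $\OPT(P)-O(1)$ bits on one of these partitions. If time is ignored, $\OPT(P)+O(\sqrt n)$ bits suffice, since the class sizes take $O(\sqrt n)$ bits~\cite{LMR}. Clearly $\OPT(P)\le n\lg k$ if $P$ has $k$ classes. If at most $k$ classes are not singletons, and these contain at most $\nu$ elements, then
\begin{equation}
\label{optbound}
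\OPT(P)\le n+\nu\lg k .
\end{equation}

Let $L=\lceil\lg n\rceil$ and $\ell(s)=L+1-\lfloor\lg s\rfloor$, so that $\ell(s)\le\lg(n/s)+3$. We will spend $\ell(s)$ bits on each element of a class of size $s$, except for its root. The total is
\[
\Phi(P)=\sum_{C\in P}(|C|-1)\,\ell(|C|).
\]

\begin{lemma}
\label{phi}
$\Phi(P)\le\OPT(P)+5n$. A union increases $\Phi$ by at most $L$, and decreases it by at most $2n$.
\end{lemma}
\begin{proof}
From $n!\ge(n/e)^n$, $s!\le s^s$ and $n_s!\le(n/s)^{n_s}$ we get
\[
\OPT(P)\ge\sum_s n_s(s-1)\lg(n/s)-n\lg e\ge\Phi(P)-5n.
\]
Consider a union of classes of sizes $s_1$ and $s_2$, and let $s=s_1+s_2$. It turns one root into a non-root, which costs $\ell(s)\le L$ bits. No other element becomes more expensive. The saving is at most $\sum_{i=1,2}s_i(\lg(s/s_i)+1)\le 2s$. \qed
\end{proof}

We use bit vectors of length $n$ with constant time rank and select, in the manner of~\cite{Jacobson}. As we can afford $O(n)$ bits, they can be indexed in $O(n/L)$ time. Cut the vector into blocks of $h=\lfloor L/2\rfloor$ bits, store the rank at the start of each block, and handle the inside of a block by table lookup. For select, store the list of nonzero blocks and a second vector, with rank, that tells for each $1$ whether it is the first in its block.

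Our representation of $P$ has three parts.
\begin{itemize}
\item
A bit vector $R$ marks the roots.
\item
A bit vector $S$ lists the classes in the order of their roots, a class of size $s$ being written as $10^{s-1}$. Each class thus owns an interval of $\{0,\ldots,n-1\}$ of its own size, much as in the implicit labeling of~\cite{LMR}.
\item
A \emph{stream} lists, for the non-roots in increasing order, the codewords of their classes.
\end{itemize}
The codewords are those of Gilbert and Moore~\cite{GM}. The interval of a class of size $s\ge2$ contains an aligned block of $2^{\lfloor\lg s\rfloor-1}$ positions. Written with $L$ bits, the positions in the first such block have a common prefix of length $\ell(s)$, and this prefix is the codeword. The stream therefore has $\Phi(P)$ bits.

To decode a codeword, we read $L$ bits starting at its first bit. Whatever follows the codeword, these bits form a position in the interval of its class. Rank and select on $S$ and $R$ then give the root, the size and the codeword length in constant time. In the same way we can go from a root to its size and its codeword.

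\medskip\noindent
{\bf Locating a codeword.}
For every string of $h$ bits and every $c\le h$, a table gives the number and total length of the complete codewords at the front of the string, stopping after $c$ of them. The table takes $O(\sqrt n L^2)$ bits and time to build. In one constant time \emph{step} we can now skip the longest run of codewords that fits in $h$ bits, or a single codeword if it is longer than that. Two consecutive steps cover more than $h$ bits, so the stream is traversed in $O(\Phi/L+1)$ steps.

Given $\epsilon=\Omega(1/\lg n)$, let $t=\lceil\lg\lg n/(\epsilon\lg n)\rceil$, and cut the stream into segments of $t$ steps. A bit vector indexed by codewords marks the first codeword of each segment. The starting position of every $L$-th segment is stored in full. The others are stored as offsets from it, in $O(\lg\lg n)$ bits each. This directory takes $O(\epsilon\Phi+n)$ bits and is built in $O((\Phi+n)/L)$ time.

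To find the root of a non-root $x$, we get the index of its codeword by a rank on $R$, go to its segment, and take $O(t)$ steps. This proves the following.

\begin{lemma}
\label{staticlemma}
A partition $P$ can be represented in $\Phi(P)+O(\epsilon\Phi(P)+n)$ bits so that the root of any element is found in $O(t)$ time.
\end{lemma}

\section{Supporting Unions}
\label{unions}
As in~\cite{LMR}, we record recent unions on the side and rebuild from time to time~\cite{Overmars}. Here the rebuilding has to be done in place, and in time proportional to the number of words rather than the number of elements.

Apart from $O(n)$ bits at fixed addresses, our structures consist of a constant number of arrays of $O(n)$ words. These grow at the back, and are released from the front. We store them in pages of $L$ words, with page tables and back pointers of $O(n/L)$ words in all. When a page is released, the last page in memory is moved into its place. The arrays thus fill a prefix of memory with an overhead of $O(n)$ bits.

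\subsection{Structure using $(1+\epsilon)\OPT+O(n)$ bits}
Time is divided into epochs. Let $P_0$ be the partition at the start of the current epoch, stored as in Lemma~\ref{staticlemma}, and let $\Phi_0=\Phi(P_0)$. Let $u$ be the number of unions in the epoch so far that merged two different classes.

A root of $P_0$ is \emph{touched} once it takes part in such a union. The at most $2u$ touched roots are marked in a bit vector. They are also the nodes of a forest maintained with union by rank and path compression~\cite{Tarjan}, in which each tree records the size of its class. To perform $\mathit{find}(x)$, we get the root of $x$ in $P_0$ and, if it is touched, continue in the forest. The sizes let us maintain the current value $\Phi$ in constant time per union.

We need a dictionary from touched roots to their nodes. Let $f=\lceil\sqrt L\,\rceil$. For each block of $f^2$ consecutive elements we keep a pointer to a trie with two levels and fan-out $f$. A trie node stores its children in order of arrival, in an array that is doubled when full. A packed list of $f$ slot numbers, taking $O(L)$ bits, tells where each child is. Lookups take constant time, and insertions constant amortized time. The forest and the dictionary take $O(n+uL)$ bits.

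We end the epoch as soon as the quantity
\[
W=\Phi_0+2uL-\Phi
\]
reaches $\epsilon\Phi_0+n$. By Lemma~\ref{phi}, at all times
\begin{equation}
\label{waste}
\max(uL,\ \Phi_0-\Phi)\ \le\ W\ \le\ \epsilon\Phi_0+4n .
\end{equation}

\noindent
{\bf Rebuilding.}
At the end of an epoch we do the following.
\begin{enumerate}
\item
Point every node of the forest directly at its root, and list the touched roots in increasing order by scanning their bit vector.
\item
Build and index the new $R$ and $S$. The stretches of $S$ between touched classes are copied a word at a time. The interval of a touched root is dropped if the root has been absorbed, and is written with its new length otherwise. From now on, the new codeword for any old codeword or absorbed root can be computed in constant time.
\item
Extend the table of Section~\ref{static} so that it also returns the concatenation of the new codewords for the old codewords it reads. Classes only grow, so no codeword gets longer, and an entry fits in $O(1)$ words.
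\item
Translate the stream step by step, appending to the new stream and releasing the pages of the old one. For each absorbed root, stop at its place in the stream, found by a rank on the old $R$, and insert its codeword.
\item
Build the new table and directory, and clear the forest and the dictionary.
\end{enumerate}
The absorbed roots interrupt at most $u$ steps, so the rebuilding takes time $O((\Phi_0+n)/L+u)$. During the translation the two streams together hold at most $\Phi_0+uL$ bits.

\begin{theorem}
\label{amortizedupper}
Let $1/\lg n\le\epsilon\le1$. There is a deterministic union-find structure, initialized in $O(n/\lg n)$ time, that uses $(1+\epsilon)\OPT(P)+O(n)$ bits at all times, where $P$ is the current partition. A union takes $O(\alpha(n)+1/\epsilon)$ amortized time, and a find takes $O(\alpha(n)+\lg\lg n/(\epsilon\lg n))$ amortized time.
\end{theorem}
\begin{proof}
Assume $\epsilon\le1/2$. The space in use, also during rebuilding, is $\Phi_0+O(\epsilon\Phi_0+uL+n)$ bits. By~(\ref{waste}) this is $\Phi+O(\epsilon\Phi_0+n)$, and $\Phi_0\le2\Phi+8n$. By Lemma~\ref{phi} the space is $(1+O(\epsilon))\OPT(P)+O(n)$. Dividing $\epsilon$ by a constant gives the stated bound.

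Apart from rebuilding, an operation takes $O(\alpha(n)+t)$ amortized time. At the end of an epoch $W\ge\epsilon\Phi_0+n$ and $W\ge uL$, so the rebuilding takes $O(W/(\epsilon L))$ time. When we sum the final values of $W$ over the epochs, the terms $\Phi_0-\Phi$ telescope. As $\Phi$ starts at $0$ and is never negative, the sum is at most $2L$ times the number of unions. So rebuilding costs $O(1/\epsilon)$ per union. \qed
\end{proof}

Finds therefore take $O(\alpha(n))$ amortized time when $\epsilon\ge\lg\lg n/\lg n$, and $O(\lg\lg n)$ for every $\epsilon$ in the range.

\subsection{Worst Case Time}
\begin{theorem}
\label{worstupper}
Let $r$ be an integer with $1\le r\le\lg n-2\lg\lg n$. There is a deterministic union-find structure that uses $\OPT(P)+(r+O(1))n$ bits at all times, and takes $O(n\lg^2n/2^r)$ time per union and $O(\lg^2n)$ time per find in the worst case.
\end{theorem}
\begin{proof}
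An epoch now consists of $\tau=2^r$ unions that merge different classes. Let $P_i$ be the partition after $i$ epochs. Each union makes the root of the smaller class a child of the other root. For the unions of the current and the previous epoch, we keep the time, the two roots and the new size in balanced search trees. This takes $O(\tau L)=O(n)$ bits. In place of the directory, we store the stream position of every $L$-th element.

During epoch $i+1$, for $i\ge1$, we convert the representation of $P_{i-1}$ into that of $P_i$. We first build the new bit vectors, and then translate the stream $L$ elements at a time. Each element needs $O(\lg n)$ searches among the recorded unions of epoch $i$. The conversion takes $O(n\lg^2n)$ time, which we spread evenly over the $\tau$ unions. A find decodes its element from whichever stream holds it, and then follows at most $\lg n$ recorded unions.

The streams hold at most $\Phi(P_{i-1})+\tau L$ bits. At most $4\tau$ classes of $P_{i-1}$ are not classes of the current partition $P$. If their sizes are $s_1,s_2,\ldots$, then by concavity they contribute at most
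\[
\sum_j s_j(\lg(n/s_j)+3)\le n\lg(4\tau)+4n
\]
to $\Phi(P_{i-1})$. Hence $\Phi(P_{i-1})\le\Phi(P)+(r+6)n$, and Lemma~\ref{phi} gives the space bound. \qed
\end{proof}

\section{Lower Bounds for Unions}
\label{lower}
In this section the memory is an array of $w$-bit cells, and an operation is charged only for the cells it writes. Reading and computation are free. Of the queries we use only that, between operations, the cells within the space bound determine the partition. The structure may be randomized, provided that its answers are always correct and its space bound always holds. Our hard inputs are drawn from fixed distributions, so we may fix the random bits and treat the structure as deterministic.

Suppose each element has a random class out of $k$, and the classes are about to be merged in groups of $2^b$. Each element then has $b$ bits to forget. If the groups were known in advance, the structure could keep these bits at the end of memory and drop them at no cost. We show that it cannot prepare in this way for even two groupings, if the two are chosen well.

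\subsection{Two Groupings with Little in Common}
We identify the classes with the edges of a bipartite graph. One grouping merges the edges that share a left endpoint, and the other merges those that share a right endpoint.

\begin{lemma}
\label{girth}
Let $D=2^b\ge4$, $m\ge3$ and $g=\lfloor(m-1)/2\rfloor$. There is a simple $D$-regular bipartite graph $\Gamma$ with $D^m$ edges and no cycle of length at most $2g$.
\end{lemma}
\begin{proof}
Erd\H{o}s and Sachs~\cite{ES} (see also~\cite[Chapter~III]{Bollobas}) showed that for $D,\gamma\ge3$ and every even $v\ge2\sum_{i=0}^{\gamma-2}(D-1)^i$, there is a $D$-regular graph on $v$ vertices with girth at least $\gamma$. For $\gamma=2g+1$ the sum is at most $D^{2g-1}$, so we may take $v=D^{m-1}$. Let $\Gamma$ be the bipartite double cover of this graph. It has $Dv$ edges. A cycle in it projects to a closed walk of the same length that never backtracks, so its girth is no smaller. \qed
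\end{proof}

Let $Y$ be a uniformly random string of $\nu$ edges of $\Gamma$. Let $A$ and $B$ be the strings of their left and right endpoints. With $H$ denoting entropy in bits, $H(B\mid A)=H(A\mid B)=\nu b$.

The next lemma concerns side information $Z$ that says little about $B$ once $A$ is known, and little about $A$ once $B$ is known. It shows that such a $Z$ leaves a constant fraction of the entropy $\nu mb$ of $Y$ undetermined. The proof combines a chain of conditionally independent copies, a known tool in the study of common information~\cite{MM}, with the counting of walks behind the Moore bound for irregular graphs~\cite{AHL,BR}.

\begin{lemma}
\label{entropy}
Let $Z$ be a random variable of finite range such that $H(B\mid A,Z)$ and $H(A\mid B,Z)$ are both at least $\nu b-\sigma$. Then
\[
H(Y\mid Z)\ge g\bigl(\nu(b/2-1)-\sigma\bigr).
\]
\end{lemma}
\begin{proof}
Draw $(V_0,Z)$ with the distribution of $(A,Z)$, and define $V_1,\ldots,V_g$ in turn. For even $i$, draw $V_{i+1}$ from the distribution of $B$ given $A=V_i$ and $Z$. For odd $i$, draw it from the distribution of $A$ given $B=V_i$ and $Z$. Each draw uses fresh randomness. By induction, $(V_i,V_{i+1},Z)$ is distributed as $(A,B,Z)$ for even $i$ and as $(B,A,Z)$ for odd $i$. So
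\begin{equation}
\label{chain}
H(V_1,\ldots,V_g\mid V_0,Z)=\sum_{i=0}^{g-1}H(V_{i+1}\mid V_i,Z)\ge g(\nu b-\sigma).
\end{equation}
In each of the $\nu$ coordinates, $V_0,\ldots,V_g$ is a walk in $\Gamma$.

\medskip\noindent
{\bf Claim:} There are at most $2^gD^{g/2}$ walks of length $g$ from a vertex $x$ to a vertex $y$.

\noindent
{\bf Proof of claim:} As $\Gamma$ is bipartite, each step changes the distance to $y$ by exactly one. The walk ends at $y$, so at most $g/2$ steps increase the distance. Every vertex of the walk is within distance $g$ of $y$. It therefore has at most one neighbor closer to $y$, as two would give a cycle of length at most $2g$. So the walk is specified by the set of increasing steps, together with one of at most $D$ neighbors for each of them.

\medskip
By the claim, $H(V_1,\ldots,V_{g-1}\mid V_0,V_g)\le\nu g(1+b/2)$. Also $H(V_g\mid Z)\le H(Y\mid Z)$, since $A$ and $B$ are functions of $Y$. Hence the left side of~(\ref{chain}) is at most $H(Y\mid Z)+\nu g(1+b/2)$, and the lemma follows. \qed
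\end{proof}

We apply this to the memory. Below, $X$ will be the memory before the classes are merged, and $X_1$ and $X_2$ the memory after each of the two groupings. The cells that survive both groupings play the part of $Z$.

\begin{lemma}
\label{rewrite}
Let $r\ge1$ be an integer, $b=28(r+4)$ and $\nu\ge n/6$. Let $X,X_1,X_2$ be random arrays of $M\le n$ cells such that $Y$ is a function of $X$. Let $N$ be a random variable independent of $Y$. Suppose that
\[
H(X_1\mid A,N)\le(r+3)n\quad\mbox{and}\quad H(X_2\mid B,N)\le(r+3)n .
\]
Then the expected number of cells in which $X$ differs from at least one of $X_1$ and $X_2$ is at least $gnb/(24w)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of cells in which all three arrays agree, let $X_U$ be their contents, and let $Z=(N,U,X_U)$. The set $U$ takes $M$ bits to describe, and $X_U$ is determined by $U$ and $X_1$. So $H(U,X_U\mid A,N)\le\sigma$, where $\sigma=(r+4)n=nb/28$. Therefore
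\[
H(B\mid A,Z)\ge H(B\mid A,N)-\sigma=\nu b-\sigma .
\]
By symmetry the same bound holds for $H(A\mid B,Z)$. Since $\nu\ge n/6$ and $b\ge28$, we have $\sigma\le\nu(b/4-1)$. Lemma~\ref{entropy} now gives $H(Y\mid Z)\ge g\nu b/4\ge gnb/24$.

On the other hand, $Z$ and the cells of $X$ outside $U$ determine $Y$. So $H(Y\mid Z)\le w\,\E[M-|U|]$. \qed
\end{proof}

\subsection{Amortized Time}
Part (a) of the next theorem allows more space than $\OPT+rn$. Part (b) shows that the bound is not caused by having to give memory back.

\begin{theorem}
\label{amortizedlower}
There is a constant $c>0$ such that the following holds for every integer $r$ with $1\le r\le c\lg n$. Suppose that a union-find structure satisfies one of these conditions.
\begin{enumerate}
\item[{\rm (a)}]
Whenever there are $k$ classes, it uses at most $n\lg k+rn$ bits.
\item[{\rm (b)}]
It has a fixed memory of $Q+rn$ bits, where $Q=(n\lg n)/10$, and it works for every sequence of unions in which all partitions have $\OPT\le Q$.
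\end{enumerate}
Then on some sequence of fewer than $n$ unions, starting from singletons, it writes $\Omega((n\lg n)/r)$ cells in expectation. In case {\rm (b)} the sequence keeps $\OPT\le Q$.
\end{theorem}
\begin{proof}
Let $b=28(r+4)$, $D=2^b$ and $m_0=2\lfloor(\lg n)/(4b)\rfloor$. Choose $c$ so small that $m_0\ge400$. Then $0.49\lg n\le m_0b\le0.5\lg n$. Let $K=D^{m_0}\le\sqrt n$, and call the elements $1,\ldots,K$ \emph{anchors}.

\medskip\noindent
{\bf Case (a).}
First we unite each of the other $\nu=n-K$ elements with an independent, uniformly random anchor. Then we run a phase for each $m=m_0,m_0-1,\ldots,m_0/2+1$. At the start of phase $m$ there are $D^m$ classes, and we identify them with the edges of the graph $\Gamma$ of Lemma~\ref{girth}. We toss a fair coin. Depending on the result, we merge all classes with a common left endpoint, or all classes with a common right endpoint, by a fixed sequence of unions on anchors. This leaves $D^{m-1}$ classes. Every union merges two different classes, so there are fewer than $n$ unions in all.

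Fix a phase $m$ and the coins of the earlier phases. Let $Y$ be the string of current classes of the $\nu$ non-anchors. It is uniformly distributed, because the groups in each earlier phase had equal sizes. Let $X$ be the contents of the $M=\lceil(nmb+rn)/w\rceil\le n$ cells allowed at the start of the phase. Then $Y$ is a function of $X$.

Let $X_1$ and $X_2$ be the contents of the cells allowed at the end of the phase, for the two results of the coin, padded with zeros to $M$ cells. Let $T_1$ and $T_2$ be the corresponding numbers of writes. The array $X_1$ determines $A$, and $H(A)=\nu(m-1)b$. So
\[
H(X_1\mid A)=H(X_1)-H(A)\le n(m-1)b+rn+w-\nu(m-1)b\le(r+1)n .
\]
The same holds for $X_2$ and $B$, so Lemma~\ref{rewrite} applies with $N$ constant.

A cell in which $X$ differs from $X_1$ or $X_2$ was written in one of the two runs, or is one of the at most $nb/w+1$ padded cells. As $g\ge\lfloor m_0/4\rfloor\ge100$, we get
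\[
\E[T_1+T_2]\ge\frac{gnb}{24w}-\frac{nb}{w}-1\ge\frac{gnb}{48w}=\Omega(n),
\]
using $gb=\Omega(\lg n)$ and $w=O(\lg n)$. The expected cost of the phase is half of this. There are $m_0/2=\Omega((\lg n)/r)$ phases, which gives the bound.

\medskip\noindent
{\bf Case (b).}
We now keep some singletons in reserve, and use them to refill the memory after each merge. For $m_0/2\le m\le m_0$, let
\[
\nu_m=\lfloor(Q-2n)/(mb)\rfloor .
\]
As $0.24\lg n\le mb\le0.5\lg n$, we have $n/6\le\nu_m\le n/2$. At the start only $\nu_{m_0}$ non-anchors are united with random anchors. Phase $m$ merges the $D^m$ classes that contain anchors, as before. It then unites $\nu_{m-1}-\nu_m$ further singletons with independent, uniformly random classes among the $D^{m-1}$ that result. Number both sides of $\Gamma$ from $1$ to $D^{m-1}$, and let $N$ be the string of these random choices, the same for both results of the coin.

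At any moment there is an $m$ such that at most $D^m$ classes are not singletons, and these contain at most $K+\nu_m$ elements. By~(\ref{optbound}), $\OPT\le n+K\lg K+Q-2n\le Q$. So the structure must handle the sequence.

In phase $m$, let $Y$ be the string of classes of the $\nu_m$ non-anchors already in use. Let $X,X_1,X_2$ be the whole memory, of $M=\lceil(Q+rn)/w\rceil\le n$ cells, before the phase and after its two possible runs. Again $Y$ is uniform and a function of $X$, and $N$ is independent of $Y$. The array $X_1$ determines $(A,N)$, which has entropy $\nu_{m-1}(m-1)b\ge Q-2n-\lg n$. Hence
\[
H(X_1\mid A,N)\le Q+rn+w-(Q-2n-\lg n)\le(r+3)n,
\]
and likewise for $X_2$. Lemma~\ref{rewrite} gives $\E[T_1+T_2]=\Omega(n)$, and we sum over the phases as before. \qed
\end{proof}

Fredman and Saks~\cite{FS} proved that, with any amount of space, a deterministic structure needs $\Omega(n\alpha(n))$ cell probes for some sequence of $O(n)$ unions and finds. Their bound dominates ours when $r=\Omega(\lg n)$. For the upper bound we take $\epsilon=r/(2\lg n)$ in Theorem~\ref{amortizedupper}, and use $\OPT\le n\lg n$. Together these give the full tradeoff.

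\begin{corollary}
There is a constant $r_0$ such that for $r_0\le r\le\lg n$, the optimal amortized time per operation of a deterministic union-find structure that uses $\OPT+rn$ bits is
\[
\Theta\bigl(\alpha(n)+(\lg n)/r\bigr).
\]
For $1/\lg n\le\epsilon\le1$, the optimal amortized time with $(1+\epsilon)\OPT+r_0n$ bits is $\Theta(\alpha(n)+1/\epsilon)$.
\end{corollary}

\subsection{Worst Case Time}
For a single operation, a simpler counting argument matches Theorem~\ref{worstupper} up to polylogarithmic factors.

\begin{theorem}
\label{worstlower}
Let $r$ be an integer with $1\le r\le\lg n-2\lg\lg n$. If a union-find structure uses at most $n\lg k+rn$ bits whenever there are $k$ classes, then in some sequence there is a union that writes $\Omega(n/(2^r r\lg n))$ cells in expectation.
\end{theorem}
\begin{proof}
Let $j=r+3$. Take $K=2^j$ anchors, named by the strings of $j$ bits, and unite every other element with an independent, uniformly random anchor. Let $Y$ be the string of these choices, so $H(Y)=(n-K)j$. For $1\le i\le j$, consider the continuation that merges the anchors into two classes according to the $i$-th bit of their names. It has fewer than $K$ unions. Let $T_i$ be its number of writes.

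After continuation $i$, the first $\lceil(1+r)n/w\rceil\le n$ cells determine the $i$-th bit of every entry of $Y$. So $Y$ is determined by the contents of these cells before the continuations, together with the changes that each continuation makes to them. A change is described by $2w$ bits, and the number of changes by $w+1$ bits. Hence
\[
(n-K)j\le(1+r)n+w+\sum_{i=1}^{j}\bigl(2w\,\E[T_i]+w+1\bigr).
\]
As $Kj=O(n/\lg n)$, this gives $\sum_i\E[T_i]\ge n/(2w)$. So one of the fewer than $jK$ unions in the continuations writes at least $n/(2wjK)$ cells in expectation. \qed
\end{proof}

With $O(n)$ redundant bits, then, a single union may have to write $\Omega(n/\lg n)$ cells. With $o(n\lg n)$ redundant bits it may have to write $n^{1-o(1)}$ cells. Polylogarithmic worst case time requires $r\ge\lg n-O(\lg\lg n)$.

\section{Conclusions}
We have determined what it costs to make union-find succinct when the elements keep their labels. In the amortized setting, a space bound of $(1+\epsilon)\OPT+O(n)$ bits adds $\Theta(1/\epsilon)$ to the inverse Ackermann time. So a constant factor in space is free, while a constant number of redundant bits per element costs logarithmic time. In the worst case, each further redundant bit per element halves the time, up to polylogarithmic factors. Since a union is an edge insertion, these bounds also apply to maintaining the components of a growing graph on the user's vertices, the setting left open in~\cite{LMR}.

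Our bounds are not known to be tight below $r_0n$ redundant bits. The $\Omega(\lg n)$ lower bound still applies there, but we give no matching structure. It would be interesting to know whether $o(n)$ redundant bits force more than logarithmic amortized time. We also do not know whether finds can take $O(\alpha(n))$ time in Theorem~\ref{amortizedupper} when $\epsilon$ is as small as $1/\lg n$.

Lemma~\ref{rewrite} uses nothing about the queries except that they determine the stored object. It may therefore apply to other succinct structures in which a few updates discard information that is spread over many items.

\end{document}
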